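\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\,{\rm d}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gin}{\Gamma_{\rm in}}

\begin{document}

\title{Unbounded trajectories for the isentropic Navier--Stokes system with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous compressible fluid that enters and leaves a bounded container through its boundary. A bounded absorbing set is known to exist for hard--sphere pressures, while the question has been open for the isentropic law $p=a\vr^\gamma$. We show that the answer is in general negative for $1<\gamma<3$, even if the boundary velocity is arbitrarily small and the net flux points outwards. In two and three dimensions we construct smooth solutions whose mass and energy tend to infinity, driven by a force that converges in $C^\infty$ as $t\to\infty$. In two dimensions we find smooth time independent data admitting stationary solutions of arbitrarily large energy. Finally, we show that the rotationally symmetric stationary problem in an annulus, with a force $\kappa x^\perp$, is solvable for every $\kappa$ if and only if $\gamma>3$.
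\end{abstract}

{\bf MSC:} 35Q30, 76N06, 35B40, 35B45.

\section{Introduction}
\label{I}

A statistical description of a flow presupposes that the flow stays bounded in the long run. We show that this can fail for a viscous gas exchanging mass with its surroundings. The density $\vr$ and the velocity $\vu$ of the gas satisfy
\begin{equation} \label{i1}
\begin{split}
\partial_t \vr + \Div (\vr \vu) &= 0,\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) &= \mathcal{L} \vu + \vr \vc{g},
\end{split}
\end{equation}
where
\begin{equation} \label{i2}
\mathcal{L}\vu = \mu \Delta_x \vu + \Big( \frac{d-2}{d}\mu + \lambda \Big) \Grad \Div \vu,\quad \mu>0,\ \lambda \geq 0,
\qquad p(\vr) = a \vr^\gamma,\quad a>0,\ \gamma>1.
\end{equation}
The gas occupies a bounded domain $\Omega\subset R^d$, $d=2,3$, with outer normal $\vc{n}$. We impose the in/out flow conditions
\begin{equation} \label{i3}
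\vu|_{\partial \Omega} = \vu_b,\qquad \vr|_{\Gin} = \vr_b,\qquad \Gin = \{ x \in \partial \Omega \mid \vu_b \cdot \vc{n} < 0 \}.
\end{equation}
The energy is
\[
E(t) = \int_\Omega \Big[ \frac12 \vr |\vu|^2 + P(\vr) \Big] \D x,\qquad P(\vr) = \frac{a}{\gamma-1}\vr^\gamma .
\]
The problem has a \emph{bounded absorbing set}, or is dissipative in the sense of Levinson, if there is a constant $\mathcal{E}_\infty$ such that every global weak solution satisfies
\begin{equation} \label{i4}
\limsup_{t \to \infty} E(t) \leq \mathcal{E}_\infty .
\end{equation}

For a closed container, $\vu_b=0$, Feireisl and Petzeltov\'a \cite{FP} proved \eqref{i4} for $\gamma>5/3$. The force may depend on time, and $\mathcal{E}_\infty$ depends on the solution and the force only through the total mass and $\|\vc{g}\|_{L^\infty}$. For \eqref{i3}, global weak solutions were constructed by Chang, Jin and Novotn\'y \cite{CJN}. Fanelli, Feireisl and Hofmanov\'a \cite{FFH} developed an ergodic theory for those of them that have bounded energy. They could verify boundedness in special cases, in which $\vu_b$ has an extension with nonnegative symmetric gradient.

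More general boundary data have been handled by changing the equation of state. B\v rezina, Feireisl and Novotn\'y \cite{BFN} proved \eqref{i4} for a hard--sphere pressure, which keeps the density below a fixed value. They allow any bounded force, and assume that the net flux through the outer component of $\partial\Omega$ is positive while the other components carry no net flux. The hard--sphere assumption is also made in the construction of stationary solutions by Feireisl and Novotn\'y \cite{FN}, of time periodic solutions by Abbatiello and Feireisl \cite{AF}, and of absorbing sets for heat conducting fluids by Feireisl and Kwon \cite{FK}. For the isentropic law, both \eqref{i4} and the solvability of the stationary problem are left open in \cite{BFN}. By contrast, the stationary problem with $\vu_b=0$ is solvable for every $\gamma>1$, see Plotnikov and Weigant \cite{PW}.

Our aim is to show that the missing estimates are false in general when $1<\gamma<3$, a range containing all the physical values $1<\gamma\leq 5/3$. We obtain three results.
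\begin{itemize}
\item For arbitrary in/out flow data on a small obstacle in a two or three dimensional container, there is a smooth solution with $E(t)\geq ct^\gamma$. The force converges in $C^\infty$ as $t\to\infty$ (Theorem \ref{T1}).
\item In the plane, a single smooth time independent force can support stationary solutions of arbitrarily large energy. Thus \eqref{i4} fails for an autonomous problem (Theorem \ref{T2}).
\item For radial flow towards the center of an annulus and $\vc{g}=\kappa x^\perp$, the symmetric stationary problem is solvable for all $\kappa$ exactly when $\gamma>3$. For $\gamma<3$ it has solutions whose mass tends to infinity as $\kappa\to0$ (Theorem \ref{T3}).
\end{itemize}
In all these examples the gas leaves through an inner component of $\partial\Omega$. We do not decide whether \eqref{i4} holds under the exact flux hypothesis of \cite{BFN}, see Section \ref{C}.

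The mechanism is a vortex that seals the outlet. A force of order one acting on gas of density $R$ is balanced by viscosity at velocities of order $R$. Rotation at this speed sustains an enthalpy difference of order $R^2$, whereas the enthalpy of the gas is only of order $R^{\gamma-1}$. If $\gamma<3$, the vortex can therefore keep an arbitrarily large mass away from its center. A hard--sphere fluid has no such regime, since $R$ is bounded.

Several ingredients come from elsewhere. Circular flows with different pressures on two boundary components are the classical obstruction to Leray's inequality for incompressible fluids, see Takeshita \cite{Tak}. There, at least for plane stationary flows, they do not destroy the a priori bounds, as shown by Korobkov, Pileckas and Russo \cite{KPR}. In three dimensions we replace circular flows by the Euler flow of Gavrilov \cite{Gav}, and we use his idea of multiplying the velocity by a function of the pressure. Peralta-Salas and Slobodeanu have applied this idea to the compressible Euler system. Our superlinear blow--up estimates are of the type introduced by Keller \cite{Kel} and Osserman \cite{Oss}.

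Section \ref{M} contains the hypotheses and the main results. The boundary data are extended to $\Omega$ in Section \ref{E}. The three theorems are proved in Sections \ref{U}, \ref{A} and \ref{S}. Section \ref{C} compares them with the hard--sphere case and lists what remains open.

\section{Preliminaries, main results}
\label{M}

Throughout the paper, $\partial\Omega$, $\vu_b$ and $\vr_b>0$ are of class $C^\infty$, and the boundary data do not depend on time. We use the enthalpy
\begin{equation} \label{M1}
h(\vr) = P'(\vr) = \frac{a\gamma}{\gamma-1}\vr^{\gamma-1},\qquad \mbox{so that}\quad \vr = c_\gamma h^\beta,\quad \beta = \frac{1}{\gamma-1},
\end{equation}
for some $c_\gamma>0$. The condition $\gamma<3$ is equivalent to $2\beta>1$. In the plane we write $r=|x|$ and $x^\perp=(-x_2,x_1)$.

\subsection{Weak solutions}

All solutions constructed below have $\vr$ continuous and of class $W^{1,2}$ in space, $p(\vr)$ of class $C^1$, and $\vu$ of class $C^2$. They satisfy the renormalized equation of continuity and the energy balance with equality. Hence they are finite energy weak solutions in the sense of \cite{CJN}, \cite{FFH}. For the non--existence result we use a wider class, in which neither renormalization nor an energy inequality is required.

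\begin{Definition}[Stationary weak solution] \label{D1}
A \emph{stationary weak solution} is a pair $\vr\in L^\gamma(\Omega)$, $\vr\geq0$, $\vu\in W^{1,2}(\Omega;R^d)$, with $\vr|\vu|^2\in L^1(\Omega)$ and $\vu|_{\partial\Omega}=\vu_b$, such that the stationary momentum equation holds in distributions and
\[
\int_\Omega \vr\vu\cdot\Grad\varphi \D x = \int_{\Gin}\varphi\,\vr_b\vu_b\cdot\vc{n}\D S_x \quad\mbox{for all}\ \varphi\in C^1_c(\Omega\cup\Gin).
\]
\end{Definition}

\subsection{Geometry of the physical space}

\begin{Definition}[Vortex core] \label{D2}
A bounded smooth domain $D\subset R^d$ with connected boundary is a \emph{vortex core} if there are $\vc{v}$ and $\Pi$, smooth in a neighborhood of $\partial D$, such that
\begin{equation} \label{M2}
\Div\vc{v}=0,\qquad \vc{v}\cdot\Grad\vc{v}+\Grad\Pi=0,\qquad \vc{v}\cdot\Grad\Pi=0,
\end{equation}
and such that, on $\partial D$, the function $\Pi$ vanishes and has positive outer normal derivative.
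\end{Definition}

Every disc in $R^2$ is a vortex core: for the disc of radius $r_0$ about the origin, take $\vc{v}=x^\perp$ and $\Pi=(r^2-r_0^2)/2$. In $R^3$, Gavrilov \cite{Gav} (see also \cite{CLV}) constructed a smooth axisymmetric solution of \eqref{M2} in a neighborhood of a circle, with the circle removed. Its pressure extends smoothly to the circle and has there a minimum that is non--degenerate in the meridional plane. The small sublevel sets of this pressure are solid tori, and they are vortex cores. The same is true of their images under rigid motions and dilations.

Let $\Omega_0$ be a bounded smooth domain, and let $K$ be a finite union of disjoint smooth compact obstacles such that $\Omega_0\setminus K$ is connected. We assume that
\begin{equation} \label{M3}
\Omega=\Omega_0\setminus K,\qquad K\subset D\subset\Ov{D}\subset\Omega_0 \ \mbox{for a vortex core}\ D,\qquad \vu_b|_{\partial\Omega_0}=0,\qquad \Gin\neq\emptyset.
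\end{equation}
The geometric condition holds for any container $\Omega_0$ and any sufficiently small obstacle about a given point of $\Omega_0$. For instance, $\Omega$ may be a ball in $R^3$ with a small ball removed, which is simply connected.

There is no further restriction on the data on $\partial K$. They may be arbitrarily small. The net flux $\int_{\partial\Omega}\vu_b\cdot\vc{n}\D S_x$ may be positive, or the flux through each boundary component may vanish.

\subsection{Main results}

\begin{Theorem}[Unbounded trajectory] \label{T1}
Let $d=2,3$ and $1<\gamma<3$, and assume \eqref{M3}.

{\rm (i)} There are a smooth force $\vc{g}$ and a solution $(\vr,\vu)\in C^\infty([0,\infty)\times\Ov{\Omega})$ of \eqref{i1}--\eqref{i3}, with $\vr>0$, such that
\[
\int_\Omega\vr(t,\cdot)\D x = M_0+qt,\qquad E(t)\geq ct^\gamma
\]
for some positive $M_0$, $q$, $c$. All derivatives of $\vc{g}$ are bounded. Moreover, there is $\vc{g}_\infty\in C^\infty(\Ov{\Omega};R^d)$ such that
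\begin{equation} \label{M4}
\|\vc{g}(t,\cdot)-\vc{g}_\infty\|_{C^k(\Ov{\Omega})}\leq C(k,\theta)(1+t)^{-\theta}\quad\mbox{for all}\ k\geq0,\ 0<\theta<\frac{3-\gamma}{2}.
\end{equation}

{\rm (ii)} Suppose also that $\vu_b\cdot\vc{n}>0$ somewhere. Then there is a sequence of time independent forces, convergent in $C^\infty(\Ov{\Omega};R^d)$, and a corresponding sequence of smooth stationary solutions with positive density, whose mass and energy tend to infinity.
\end{Theorem}

By (ii), stationary solutions obey no a priori bound in terms of any $C^k$ norm of the force. In the plane, one force suffices.

\begin{Theorem}[Absence of a bounded absorbing set] \label{T2}
Let $d=2$ and $1<\gamma<3$. Let $\Omega_0$ be a disc, assume \eqref{M3}, and suppose that $\vu_b\cdot\vc{n}>0$ somewhere. Then there is a time independent force $\vc{g}\in C^\infty(\Ov{\Omega};R^2)$ for which \eqref{i1}--\eqref{i3} has a sequence of stationary solutions with
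\[
\vr_n\in C(\Ov{\Omega})\cap W^{1,2}(\Omega),\quad p(\vr_n)\in C^1(\Ov{\Omega}),\quad \vu_n\in C^2(\Ov{\Omega};R^2),\qquad \int_\Omega\vr_n\D x\to\infty .
\]
In particular, \eqref{i4} is false for every constant $\mathcal{E}_\infty$.
\end{Theorem}

In these two theorems the force is adapted to the construction. The last result concerns explicit data:
\begin{equation} \label{M5}
\Omega=\{r_0<r<r_1\}\subset R^2,\qquad \vu_b=-a_i\frac{x}{r}\ \mbox{on}\ \{r=r_i\},\qquad \vc{g}=\kappa x^\perp ,
\end{equation}
where $a_0$, $a_1$ and $\vr_b$ are arbitrary positive constants. A solution is called \emph{symmetric} if it is invariant under rotations about the origin. By reflection, it is enough to consider $\kappa\geq0$.

\begin{Theorem}[The critical exponent] \label{T3}
Consider the data \eqref{M5}.

{\rm (i)} If $1<\gamma\leq3$, there is no symmetric stationary weak solution for large $\kappa$.

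{\rm (ii)} If $1<\gamma<3$ and $\kappa>0$ is small, there are at least two smooth symmetric stationary solutions with positive density. The density of the first is bounded independently of $\kappa$. The mass of the second is at least $c\,\kappa^{-2/(3-\gamma)}$, with $c>0$ independent of $\kappa$.

{\rm (iii)} If $\gamma>3$, there is a smooth symmetric stationary solution for every $\kappa$.
\end{Theorem}

By (ii), arbitrarily small boundary velocities and forces guarantee neither uniqueness of the stationary state nor a uniform bound on its energy. Part (iii) is included to show that the range of $\gamma$ in (i) is optimal.

\section{Extending the boundary data}
\label{E}

If $\vr>0$ and $\vu$ are smooth and satisfy the equation of continuity, then they solve \eqref{i1} with
\begin{equation} \label{E1}
\vc{g}=\partial_t\vu+\vu\cdot\Grad\vu+\Grad h(\vr)-\frac1\vr\mathcal{L}\vu .
\end{equation}
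The task is to keep this expression bounded while the mass grows. We first prepare the flow near the obstacle.

\subsection{The divergence equation}
\label{E.1}

Let $G$ be a bounded smooth domain. The Bogovskii operator is a linear right inverse of the divergence that maps functions in $C^\infty_c(G)$ with zero mean into $C^\infty_c(G;R^d)$. It is bounded from $W^{k,2}_0$ to $W^{k+1,2}_0$ for every $k$, see Galdi \cite[Section III.3]{Gal}.

Near a closed hypersurface, the divergence equation can be solved by integration. Let $(s,\vartheta)$ be collar coordinates with volume element $J\D s\D\vartheta$, and let $\vc{e}$ be the coordinate field $\partial_s$. Then
\begin{equation} \label{E2}
\vc{j}=\frac1J\Big(\int_{s_0}^sFJ\D s'\Big)\vc{e}\quad\mbox{satisfies}\quad \Div\vc{j}=F,\qquad \vc{j}|_{s=s_0}=0 .
\end{equation}

Now let $F\in C^\infty(\Ov{G})$ and $\vc{a}\in C^\infty(\partial G;R^d)$ satisfy $\int_GF\D x=\int_{\partial G}\vc{a}\cdot\vc{n}\D S_x$. Extend $\vc{a}$ to a collar of $\partial G$, correct its divergence by \eqref{E2}, and cut off. The remaining error has compact support and zero mean, so the Bogovskii operator removes it. We obtain $\vc{j}\in C^\infty(\Ov{G};R^d)$ with
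\begin{equation} \label{E3}
\Div\vc{j}=F,\qquad \vc{j}|_{\partial G}=\vc{a}.
\end{equation}
If $\vc{a}$ vanishes on a component of $\partial G$ and $F$ vanishes near it, then $\vc{j}$ may be taken to vanish near that component.

\subsection{The density near the obstacle}

The density is not prescribed where the gas leaves, and this allows us to choose the net mass flux.

\begin{Lemma} \label{L1}
Assume \eqref{M3}. There is a positive $\vr_0\in C^\infty(\Ov{\Omega})$, equal to $1$ outside any given neighborhood of $K$, such that
\begin{equation} \label{E4}
\vr_0|_{\Gin}=\vr_b,\qquad q\equiv-\int_{\partial\Omega}\vr_0\vu_b\cdot\vc{n}\D S_x>0 .
\end{equation}
If $\vu_b\cdot\vc{n}>0$ somewhere, we may have $q=0$ instead.
\end{Lemma}

\begin{proof}
As $\Gin\neq\emptyset$, there is a smooth $\chi:\partial K\to[0,1]$, supported in $\{\vu_b\cdot\vc{n}>0\}$, such that $\int_{\partial K}(1-\chi)\vr_b\vu_b\cdot\vc{n}\D S_x<0$. Put $\vr_0=(1-\chi+s\chi)\vr_b$ on $\partial K$, where $s>0$, and extend it to $\Omega$. Then $q>0$ for small $s$. If $\vu_b\cdot\vc{n}>0$ somewhere, take $\chi\not\equiv0$. Then $q$ is a strictly decreasing affine function of $s$, and it vanishes for some $s>0$.
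\end{proof}

\section{Unbounded trajectory -- proof of Theorem \ref{T1}}
\label{U}

\subsection{A family of inviscid vortices}

Replacing $(\vc{v},\Pi)$ by $(c\vc{v},c^2\Pi)$ with $c$ large, we may suppose that $\mathcal{N}=\{|\Pi|\leq1\}$ is a compact collar of $\partial D$, contained in $\Omega$, on which $\Grad\Pi\neq0$. Define
\[
\xi=-1/\Pi\ \mbox{in}\ \mathcal{N}\cap D,\qquad \xi=1\ \mbox{in}\ D\setminus\mathcal{N},\qquad \xi=\infty\ \mbox{outside}\ D .
\]
Take $\vr_0$ from Lemma \ref{L1}, with $\vr_0=1$ outside $D\setminus\mathcal{N}$. Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For a parameter $\ell\geq5$ we set
\begin{equation} \label{U1}
\phi(\ell,\xi)={\rm e}^{\xi}\zeta(\xi-2)\zeta(\ell-\xi),\qquad
H(\ell,\xi)=h(1)+\int_1^\xi\frac{\phi^2(\ell,s)}{s^2}\D s,\qquad
\vr=\vr_0\,c_\gamma H^\beta .
\end{equation}
These functions are smooth in $(\ell,x)$, because $\phi$ vanishes unless $2\leq\xi\leq\ell$. We have $\vr=\vr_0$ for $\xi\leq2$ and $h(\vr)=H$ for $\xi>1$. Since $\Grad H=\phi^2\Grad\Pi$, relations \eqref{M2} give
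\begin{equation} \label{U2}
\Div(\vr\phi\vc{v})=0,\qquad (\phi\vc{v})\cdot\Grad(\phi\vc{v})+\Grad H=0 .
\end{equation}

Put $w=\min\{\xi,\ell\}$. We write $F=\mathcal{O}(\theta)$ if $F$ and each of its partial derivatives are bounded by $Cw^N{\rm e}^{\theta w}$. The constants $C$ and $N$ may depend on the order of the derivative, but not on $\ell$ or $x$. The exponents $\theta$ add under multiplication.

The derivatives of $\xi$ in the collar are bounded by powers of $\xi$. Hence $\phi\vc{v}=\mathcal{O}(1)$ and $H=\mathcal{O}(2)$. For $w\geq5$, integration over $[w-2,w-1]$ in \eqref{U1} gives $H\geq cw^{-2}{\rm e}^{2w}$. For $w\leq5$ this bound follows from $H\geq h(1)$. Consequently,
\begin{equation} \label{U3}
\phi\vc{v}=\mathcal{O}(1),\qquad \vr=\mathcal{O}(2\beta),\qquad \vr^{-1}=\mathcal{O}(-2\beta).
\end{equation}
Note also that $\phi$, $H$ and $\vr$ are independent of $\ell$ where $\xi\leq\ell-1$.

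Let $M(\ell)=\int_\Omega\vr\D x$. We have $\partial_\ell H\geq0$ everywhere. Outside $D$,
\[
\partial_\ell H=\int_{\ell-1}^\ell\frac{{\rm e}^{2s}}{s^2}(\zeta^2)'(\ell-s)\D s\geq c\,\ell^{-2}{\rm e}^{2\ell}.
\]
Together with \eqref{U3}, this yields
\begin{equation} \label{U4}
M'(\ell)\geq c\,\ell^{-N}{\rm e}^{2\beta\ell},\qquad |M^{(k)}(\ell)|\leq C_k\ell^{N_k}{\rm e}^{2\beta\ell}\quad\mbox{for}\ k\geq0 .
\end{equation}

\subsection{Supplying the mass}

Let $q>0$ be as in \eqref{E4}, and define $\ell=\ell(t)$ by
\begin{equation} \label{U5}
M(\ell(t))=M(5)+qt .
\end{equation}
By \eqref{U4}, $\ell(t)\to\infty$, and each time derivative of $\ell$ of positive order is bounded by $C\ell^N{\rm e}^{-2\beta\ell}$. From now on the symbol $\mathcal{O}$ refers to derivatives in $(t,x)$, and \eqref{U3} remains valid. The functions $\partial_t\phi$ and $\partial_t\vr$ are supported in $\{w\geq\ell-1\}$, so
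\begin{equation} \label{U6}
\partial_t\phi\,\vc{v}=\mathcal{O}(1-2\beta),\qquad \partial_t\vr=\mathcal{O}(0).
\end{equation}

Fix $\psi\in C^\infty_c(\Omega_0\setminus\Ov{D})$ with integral $1$. By \eqref{E3} and \eqref{E4}, there is a time independent smooth field $\vc{j}_0$ such that
\[
\Div\vc{j}_0=-q\psi,\qquad \vc{j}_0|_{\partial\Omega}=\vr_0\vu_b .
\]
The function $F=q\psi-\partial_t\vr$ has zero mean by \eqref{U5}, and it is supported in $\{\xi\geq\ell-1\}$. We claim that there is a field $\vc{j}_1$ with
\begin{equation} \label{U7}
\Div\vc{j}_1=F,\qquad \vc{j}_1=0\ \mbox{on}\ \partial\Omega_0\ \mbox{and on}\ \{\xi\leq\ell-1\},\qquad \vc{j}_1=\mathcal{O}(0).
\end{equation}

To see this, apply \eqref{E2} in $\mathcal{N}$ with $s=\Pi$ and $s_0=-1$. Multiply the result by a fixed cut--off equal to $1$ for $\Pi\leq1/3$ and to $0$ for $\Pi\geq2/3$. The resulting field vanishes where $\xi\leq\ell-1$. Apply \eqref{E2} also in a fixed thin collar of $\partial\Omega_0$, starting from $\partial\Omega_0$, and cut off there. The remaining error has zero mean and is supported in a fixed compact subset of the domain $\Omega_0\setminus\Ov{D}$. We remove it with the Bogovskii operator of that domain.

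These operations are linear, independent of time, and continuous in $C^\infty$. Hence every derivative of $\vc{j}_1$ is bounded by $C\ell^N$. As $w\geq\ell-1$ on the support of $\vc{j}_1$, this proves \eqref{U7}.

We now define the velocity by
\begin{equation} \label{U8}
\vu=\phi\vc{v}+\vc{z},\qquad \vc{z}=\frac{\vc{j}_0+\vc{j}_1}{\vr}=\mathcal{O}(-2\beta).
\end{equation}
By \eqref{U2} and \eqref{U7}, $(\vr,\vu)$ satisfies the equation of continuity. It also satisfies \eqref{i3}, because $\vr=\vr_0$ near $K$ and $\vu_b=0$ on $\partial\Omega_0$.

\subsection{The driving force}

Define $\vc{g}$ by \eqref{E1}. On $\{\xi\leq2\}$ the flow and the force are smooth and independent of time. Elsewhere, the largest terms of \eqref{E1} cancel by \eqref{U2}. Using \eqref{U3}, \eqref{U6} and \eqref{U8}, we get
\begin{equation} \label{U9}
\vc{g}=\partial_t\phi\,\vc{v}+\partial_t\vc{z}+\phi\vc{v}\cdot\Grad\vc{z}+\vc{z}\cdot\Grad\vu-\frac1\vr\mathcal{L}\vu=\mathcal{O}(1-2\beta).
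\end{equation}
Since $2\beta>1$, all derivatives of $\vc{g}$ are bounded.

At a point $x\in D\cap\Ov\Omega$, the value $\vc{g}(t,x)$ is independent of $t$ as soon as $\ell(t)>\xi(x)+1$. Call this value $\vc{g}_\infty(x)$, and put $\vc{g}_\infty=0$ outside $D$. By \eqref{U9}, each derivative of $\vc{g}_\infty$ in $D$ is bounded by $C\xi^N{\rm e}^{(1-2\beta)\xi}$. Thus $\vc{g}_\infty$ is smooth across $\partial D$. The difference $\vc{g}-\vc{g}_\infty$ is supported in $\{\xi\geq\ell-1\}$, whence
\begin{equation} \label{U10}
\|\vc{g}(t,\cdot)-\vc{g}_\infty\|_{C^k(\Ov\Omega)}\leq C\ell^N{\rm e}^{(1-2\beta)\ell}.
\end{equation}
By \eqref{U1} and \eqref{U5} we have $1+t\leq C{\rm e}^{2\beta\ell}$. As $(2\beta-1)/(2\beta)=(3-\gamma)/2$, estimate \eqref{M4} follows. Finally, \eqref{U5} and Jensen's inequality give $E(t)\geq ct^\gamma$. This proves (i).

For (ii), take $\vr_0$ with $q=0$, keep $\ell$ constant in time, and put $\vc{j}_1=0$. Formulas \eqref{U1}, \eqref{U8} and \eqref{E1} then define a smooth stationary solution of mass $M(\ell)$. Estimates \eqref{U9} and \eqref{U10} are unchanged, and it remains to let $\ell\to\infty$. \qed

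\section{Absence of an absorbing set -- proof of Theorem \ref{T2}}
\label{A}

All the solutions will coincide near $K$. Each will contain a ring of gas adjacent to the outer wall and separated from the flow near $K$ by vacuum. The inner radius of the ring is a shooting parameter.

\subsection{Reduction to a shooting problem}

Let $\Omega_0=\{r<R\}$. Fix radii $R_0<R_1<R_2<R_3<R_4<R$ with $K\subset\{r<R_0\}$. Take $\vr_0$ from Lemma \ref{L1} with $q=0$ and $\vr_0=1$ for $r\geq R_0$. By Section \ref{E.1}, there is a smooth solenoidal field $\vc{j}_0$, supported in $\{r<R_0\}$, that equals $\vr_0\vu_b$ on $\partial K$. For $r\leq R_3$ we set
\[
\vr=\vr_0\,\eta(r)^\beta,\qquad \vu=\frac{\vc{j}_0}{\vr_0}+\omega_0(r)x^\perp .
\]
Here $\omega_0$ is smooth, $\omega_0=0$ for $r\leq R_0$, and $\omega_0=1$ for $r\geq R_1$. The function $\eta$ is smooth, $\eta=1$ for $r\leq R_1$, $\eta>0$ for $r<R_2$, and $\eta=0$ for $r\geq R_2$.

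The equation of continuity holds. For $r<R_2$, define $\vc{g}_0$ by \eqref{E1}. In the region $R_1\leq r<R_2$ we have $\mathcal{L}\vu=0$, so that $\vc{g}_0=-x+h(1)\Grad\eta$ there. Hence $\vc{g}_0$ extends to a smooth field vanishing for $r\geq R_3$. In the vacuum region the rigid rotation $\vu=x^\perp$ solves \eqref{i1} whatever the force is.

We look for the force in the form
\[
\vc{g}=\vc{g}_0-\frac{\mu}{c_\gamma r^3}f(r)x^\perp,\qquad f\in C^\infty[0,R],\quad f=0\ \mbox{on}\ [0,R_3].
\]
Given $s\in[R_3,R_4]$, we continue the vacuum and the rigid rotation up to $r=s$. For $r>s$ we put $\vr=c_\gamma h(r)^\beta$ and $\vu=\omega(r)x^\perp$. Since $\mathcal{L}\vu=\mu r^{-3}(r^3\omega')'x^\perp$, system \eqref{i1} is satisfied if
\begin{equation} \label{A1}
\omega'=\frac{Q}{r^3},\qquad Q'=f\,h^\beta,\qquad h'=r\omega^2,\qquad (\omega,Q,h)(s)=(1,0,0).
\end{equation}
If the solution of \eqref{A1} exists on $[s,R]$ and $\omega(R)=0$, we obtain a stationary solution of \eqref{i1}--\eqref{i3}. It has the regularity stated in Theorem \ref{T2}, because $h$ vanishes linearly at $r=s$ and $\beta>1/2$.

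Problem \eqref{A1} has a unique maximal solution, which depends continuously on $s$ and on $f\in C^1$. Indeed, near $r=s$ we may take $h$ as the independent variable, and the system is then Lipschitz in the unknowns $(r,\omega,Q)$. Afterwards $h$ stays positive. We extend the solution by $(1,0,0)$ to $r<s$.

Call $s$ \emph{regular} for $f$ if the solution exists up to $r=R$. This is an open condition on $(s,f)$. A solution can cease to exist only if $Q$ becomes unbounded. The differential equations in \eqref{A1} are invariant under $(\omega,Q,f)\mapsto(-\omega,-Q,-f)$.

\subsection{A blow--up estimate}

\begin{Lemma} \label{L2}
Let $J\subset[R_3,R]$ be a compact interval and $J'$ its middle half. Suppose that $f\geq0$ on $J$ and $f\geq\ep>0$ on $J'$. Let $(\omega,Q,h)$, with $h\geq0$, solve the equations in \eqref{A1} on the whole of $J$. Suppose that $\omega\geq-A$ and $Q\geq-A$ at the left end of $J$, where $A\geq0$, and that $h\geq h_0$ on $J'$. Then
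\[
\ep h_0^\beta\leq C(1+A),
\]
where $C$ depends only on $J$, $\gamma$ and a positive lower bound for $\ep$.
\end{Lemma}

\begin{proof}
The function $Q$ is nondecreasing on $J$. Let $I=[\sigma,\sigma']$ be the right half of $J'$. Integrating over the left half, we find that both $Q(\sigma)$ and $\omega(\sigma)$ are at least $c\,\ep h_0^\beta-CA$. It is therefore enough to show that $Q(\sigma)\geq0$ implies $\omega(\sigma)\leq C$.

Suppose that $Q(\sigma)\geq0$ and $\omega(\sigma)>0$. Then $\omega$ is nondecreasing on $I$. Put $\sigma_n=\sigma'-2^{-n}|I|$ and $W_n=\omega(\sigma_n)$, and divide $[\sigma_n,\sigma_{n+1}]$ into three equal parts. After the first part, $h\geq c2^{-n}W_n^2$. After the second, $Q\geq c2^{-n}(2^{-n}W_n^2)^\beta$. Integration over the third gives
\[
W_{n+1}\geq c_12^{-(2+\beta)n}W_n^{2\beta}.
\]
Define $\Theta>1$ by $\Theta^{2\beta-1}=2^{2+\beta}$. If $c_1W_0^{2\beta-1}\geq\Theta$, then $W_n\geq W_0\Theta^n$ by induction. This contradicts the continuity of $\omega$ at $\sigma'$. Hence $W_0\leq C$.
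\end{proof}

\subsection{Construction of the force}

Fix disjoint intervals $J_n=[\alpha_n,\alpha_n']$ with $J_0=[R_3,R_4]$, $\alpha_n'<\alpha_{n+1}$ and $\alpha_n\to R$. Let $\varphi_n\geq0$ be smooth, supported in the interior of $J_n$, and at least $1$ on its middle half. We shall choose positive numbers $\ep_n$ and set
\[
f_n=\sum_{k=0}^n(-1)^k\ep_k\varphi_k,\qquad f=\lim_{n\to\infty}f_n .
\]
At the same time we construct $s_0<s_1<\dots$ and $t_0>t_1>\dots$ in $J_0$, with $s_n<t_n$. They will have the following properties, in which all solutions correspond to $f_n$.
\begin{itemize}
\item[(a)] Every $s\in(s_n,R_4]$ is regular for $f_n$. The solution with $s=s_n$ blows up in $J_n$.
\item[(b)] For $s\in(s_n,t_n]$ we have $(-1)^n\omega(R)>0$ and $(R-\alpha_{n+1})h(\alpha_{n+1})^\beta\geq n$.
\end{itemize}

\emph{The first step.} The value $s=R_4$ is regular for $f_0$. For $s=R_3$ we have $\omega\geq1$ and $Q\geq0$, so $h\geq c$ on the middle half of $J_0$. By Lemma \ref{L2}, this value is not regular if $\ep_0$ is large. Fix such an $\ep_0$, and let $s_0$ be the largest value that is not regular. Then (a) holds for $n=0$.

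\emph{Property {\rm (a)} implies {\rm (b)}.} On $J_n$ the function $(-1)^nQ$ is nondecreasing. For $s=s_n$ it tends to $+\infty$ at the point of blow--up. By continuous dependence and monotonicity,
\[
A(s)\equiv(-1)^nQ(\alpha_n')\to+\infty\quad\mbox{as}\ s\downarrow s_n .
\]
The values of $\omega$ and $Q$ at $\alpha_n$ stay bounded in this limit. Hence $-C\leq(-1)^n\omega(\alpha_n')\leq CA(s)$. On $[\alpha_n',R]$ the function $Q$ is constant. For $s$ close to $s_n$ we therefore have
\begin{equation} \label{A2}
(-1)^n\omega(R)\geq cA(s),\qquad h(\alpha_{n+1})\geq cA(s)^2,\qquad |\omega(\alpha_{n+1})|+|Q(\alpha_{n+1})|\leq CA(s).
\end{equation}
Thus (b) holds if $t_n>s_n$ is close enough to $s_n$.

\emph{The inductive step.} The interval $[t_n,R_4]$ is compact and consists of regular values. Hence there is $\delta_n\in(0,1)$ with the following property. Whenever $\|\tilde f-f_n\|_{C^1}\leq\delta_n$, all $s\in[t_n,R_4]$ are regular for $\tilde f$, and $(-1)^n\omega(R)>0$ for $s=t_n$. Choose $\ep_{n+1}>0$ so that
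\begin{equation} \label{A3}
\ep_{n+1}\|\varphi_{n+1}\|_{C^{n+1}}\leq2^{-n-1}\min_{k\leq n}\delta_k .
\end{equation}
The solutions for $f_n$ and $f_{n+1}$ agree up to $r=\alpha_{n+1}$, so the last two bounds in \eqref{A2} hold for both. If $s$ is close to $s_n$ and regular for $f_{n+1}$, then Lemma \ref{L2}, with the signs reversed if necessary, gives
\[
\ep_{n+1}A(s)^{2\beta}\leq C(1+A(s)).
\]
Since $2\beta>1$, this fails for all $s>s_n$ sufficiently close to $s_n$.

Consequently, the largest value $s_{n+1}$ that is not regular for $f_{n+1}$ lies in $(s_n,t_n)$. It is regular for $f_n$, so its solution blows up in $J_{n+1}$. This is (a) for $n+1$.

\emph{Conclusion.} By \eqref{A3}, the limit $f$ belongs to $C^\infty[0,R]$ and $\|f-f_n\|_{C^1}\leq\delta_n$ for all $n$. Thus every $s\in[t_{n+1},t_n]$ is regular for $f$, and $\omega(R)$ has opposite signs at the two ends of this interval. It therefore vanishes for some $s\in(t_{n+1},t_n)\subset(s_n,t_n)$.

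For this $s$, the value $h(\alpha_{n+1})$ is the same for $f$ as for $f_n$. As $h$ is nondecreasing, (b) shows that the corresponding stationary solution has mass at least $2\pi R_3c_\gamma n$. This proves Theorem \ref{T2}. \qed

\section{Symmetric stationary flows -- proof of Theorem \ref{T3}}
\label{S}

In this section, $c$ and $C$ denote positive constants that are independent of $\kappa$ and of the solution.

\subsection{The equations}

Let $(\vr,\vu)$ be a symmetric stationary weak solution. We use the variable $y=r^2/2\in[y_0,y_1]$, where $y_i=r_i^2/2$, and denote derivatives in $y$ by a dot. The equation of continuity gives
\[
\vr\,\vu\cdot x=-q,\qquad q=r_1a_1\vr_b>0 .
\]
Put
\[
\tau=-\frac{\vu\cdot x}{q},\qquad L=\vu\cdot x^\perp,\qquad \nu=\mu+\lambda .
\]
Then $\tau,L\in W^{1,2}(y_0,y_1)$, $\tau>0$ and $\vr=1/\tau$ almost everywhere, and $\Div\vu=-q\dot\tau$. The radial and angular components of the momentum equation read
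\begin{align}
\frac{\rm d}{{\rm d}y}\Big[\nu q\dot\tau+a\tau^{-\gamma}+\frac{q^2\tau}{2y}\Big]&=\frac{L^2}{4y^2\tau}-\frac{q^2\tau}{4y^2},
&&\tau(y_0)=\frac{r_0a_0}{q},\quad \tau(y_1)=\frac1{\vr_b}, \label{S1}\\
-\mu\ddot L-\frac{q}{2y}\dot L&=\frac\kappa\tau,
&&L(y_0)=L(y_1)=0. \label{S2}
\end{align}
The right--hand side of \eqref{S1} is integrable, so the bracket is bounded. Hence $\dot\tau<0$ almost everywhere near any zero of $\tau$. Such a zero would lie to the left of $y_1$, and $\tau$ would become negative after it, which is impossible. Thus $\tau$ is strictly positive, and $\tau$ and $L$ are smooth. Conversely, every positive solution of \eqref{S1}, \eqref{S2} defines a smooth symmetric stationary flow.

Define
\[
M=\int_{y_0}^{y_1}\frac{\D y}{\tau},\qquad R=\max\frac1\tau,\qquad A=\kappa\int_{y_0}^{y_1}\min\{y-y_0,\,y_1-y\}\frac{\D y}{\tau}.
\]
The total mass is $2\pi M$. Let $I$ be the middle third of $[y_0,y_1]$. The Green function $\mathcal{G}(y,y')$ of \eqref{S2} is nonnegative and at most $C\min\{y'-y_0,y_1-y'\}$. For $y\in I$ it is at least $c\min\{y'-y_0,y_1-y'\}$. Therefore
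\begin{equation} \label{S3}
0\leq L\leq CA\leq C\kappa M\ \mbox{on}\ [y_0,y_1],\qquad L\geq cA\ \mbox{on}\ I .
\end{equation}

We embed \eqref{S1} in the family
\begin{equation} \label{S4}
\nu q\ddot\tau=\theta\Big[\frac{L^2+q^2\tau^2}{4y^2\tau}+\Big(\gamma a\tau^{-\gamma-1}-\frac{q^2}{2y}\Big)\dot\tau\Big],\qquad 0\leq\theta\leq1,
\end{equation}
with the same boundary conditions and with $L$ given by \eqref{S2}. For $\theta=1$ this is \eqref{S1}.

\subsection{Upper bounds}

For $\theta=0$ the solution of \eqref{S4} is affine. For $\theta>0$, every critical point of $\tau$ is a strict local minimum. In both cases the sublevel sets of $\tau$ are intervals, and
\begin{equation} \label{S5}
\tau\leq\Ov\tau\equiv\max\{\tau(y_0),\tau(y_1)\},\qquad\mbox{whence}\quad A\geq c\kappa .
\end{equation}

Consider the function
\[
S=\nu q\dot\tau+\theta\Big(a\tau^{-\gamma}+\frac{q^2\tau}{2y}\Big),\qquad \dot S=\theta\Big(\frac{L^2}{4y^2\tau}-\frac{q^2\tau}{4y^2}\Big).
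\]
Suppose that $\theta>0$ and that $\tau$ attains its minimum at an interior point $y_*$. Then $\dot\tau(y_0)\leq0$ and $\dot\tau(y_*)=0$. Integrating $\dot S$ over $[y_0,y_*]$ and using \eqref{S3}, we get
\begin{equation} \label{S6}
R^\gamma\leq C(1+A^2M)\leq C_0(1+\kappa^2M^3),\qquad M\leq(y_1-y_0)R .
\end{equation}
In the remaining cases $1/R$ is a boundary value of $\tau$, and \eqref{S6} is trivial. Moreover, $\dot\tau$ takes the value of the mean slope of $\tau$ somewhere. The formula for $\dot S$ therefore bounds $|\dot\tau|$ in terms of $R$ and $\kappa$.

\subsection{Non--existence}

Let $\theta=1$ and write $h=h(1/\tau)$. Multiplying \eqref{S1} by $\tau$, we obtain the Bernoulli identity
\begin{equation} \label{S7}
\dot B=\nu q\dot\tau^2+\frac{L^2}{4y^2},\qquad B=h+\nu q\tau\dot\tau+\frac{q^2\tau^2}{4y}.
\end{equation}
Thus $B$ is nondecreasing. By \eqref{S5}, for every interval $J\subset[y_0,y_1]$,
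\begin{equation} \label{S8}
\Big|\int_J(B-h)\D y\Big|\leq C .
\end{equation}

Divide $I$ into three consecutive equal parts $I_1$, $I_2$, $I_3$. As $h\geq0$, estimate \eqref{S8} gives $B\geq-C$ at the right end of $I_1$. By \eqref{S3} and \eqref{S7}, the function $B$ increases by at least $cA^2$ across $I_2$. Hence there are constants $A_0$ and $c_1>0$ such that
\[
B\geq2c_1A^2\ \mbox{on}\ I_3\quad\mbox{whenever}\ A\geq A_0 .
\]
The set $\{y\in I_3\mid h<c_1A^2\}$ is a superlevel set of $\tau$, so it consists of at most two intervals. By \eqref{S8}, each has length at most $CA^{-2}$. After increasing $A_0$, we conclude that $h\geq c_1A^2$ on at least half of $I_3$. There $1/\tau\geq cA^{2\beta}$, and the definition of $A$ gives $A\geq c\kappa A^{2\beta}$. We have shown that
\begin{equation} \label{S9}
A\leq A_0\qquad\mbox{or}\qquad \kappa A^{2\beta-1}\leq C .
\end{equation}
If $\gamma\leq3$, then $2\beta\geq1$. Since $A\geq c\kappa$, both alternatives fail for large $\kappa$. This proves (i).

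\subsection{Existence and multiplicity}

Given a positive $\tau\in C^1[y_0,y_1]$, compute $L$ from \eqref{S2} and evaluate the right--hand side of \eqref{S4}. Then solve the resulting linear Dirichlet problem for a new $\tau$. This defines a map $\mathcal{K}_{\theta,\kappa}$ whose fixed points are the solutions of \eqref{S4}. It is compact, and continuous in all its arguments, on the closure of
\[
O(R_*)=\big\{\tau\in C^1[y_0,y_1]\ \big|\ 1/R_*<\tau<2\Ov\tau,\ |\dot\tau|<C_*\big\}.
\]
We take $R_*$ larger than both boundary values of $1/\tau$. We take $C_*$ larger than the bound on $|\dot\tau|$ for solutions with $R\leq R_*$ and with $\kappa$ in the compact range under consideration. A fixed point can then lie on $\partial O(R_*)$ only if $R=R_*$.

Let $\deg(\theta,\kappa,R_*)$ be the Leray--Schauder degree of ${\rm Id}-\mathcal{K}_{\theta,\kappa}$ on $O(R_*)$. By excision, it does not depend on the choice of $C_*$. As $\mathcal{K}_{0,\kappa}$ is a constant map with value in $O(R_*)$, we have $\deg(0,\kappa,R_*)=1$.

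If $\gamma>3$, then \eqref{S6} bounds $R$ uniformly in $\theta$. Hence $\deg(1,\kappa,R_*)=1$ for large $R_*$, which proves (iii).

Let now $\gamma<3$. Fix $R_*$ with $R_*^\gamma>2C_0$, and let $\kappa>0$ be so small that $\kappa^2(y_1-y_0)^3R_*^3\leq1$. By \eqref{S6}, no solution of \eqref{S4} has $R=R_*$. Therefore
\[
\deg(1,\kappa,R_*)=1,
\]
and there is a solution with density below $R_*$.

Next, take $\theta=1$ and let the strength of the force vary in $[\kappa,\kappa_1]$, where $\kappa_1$ is so large that (i) applies. As $2\beta>1$, alternative \eqref{S9} bounds $A$ uniformly in this range. The first inequality in \eqref{S6} then gives $R^\gamma\leq C(\kappa)(1+R)$, which bounds $R$ because $\gamma>1$. For large $R^*$ it follows that
\[
\deg(1,\kappa,R^*)=\deg(1,\kappa_1,R^*)=0 .
\]
Consequently, there is a second solution, with $R>R_*$. For this solution $R^\gamma>2C_0$, so \eqref{S6} yields
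\[
cM^\gamma\leq R^\gamma\leq2C_0\kappa^2M^3 .
\]
Hence $M\geq c\,\kappa^{-2/(3-\gamma)}$, which proves (ii). \qed

\section{Concluding remarks}
\label{C}

\subsection{Comparison with the hard--sphere law}

The failure of \eqref{i4} is caused by the equation of state, and it occurs for data that are harmless for a hard--sphere fluid. Suppose that $\int_{\partial\Omega}\vu_b\cdot\vc{n}\D S_x>0$. By \eqref{E3}, $\vu_b$ has an extension $\vc{U}$ whose divergence is a positive constant. Replace $\vu_b$ by $\ep\vu_b$, and take a hard--sphere pressure with maximal density $\Ov\vr>\max\vr_b$.

In the energy inequality of \cite[Section 3.1]{BFN}, the convective term is then at most
\[
\ep\Ov\vr\,\|\Grad\vc{U}\|_{L^\infty}\|\vu-\ep\vc{U}\|^2_{L^2},
\]
and it is absorbed by the dissipation if $\ep$ is small. The pressure term contributes a positive multiple of $\int_\Omega p(\vr)\D x$ to the dissipative side. Thus \eqref{i4} holds for every bounded force, with a constant depending on the force only through $\|\vc{g}\|_{L^\infty}$. Theorems \ref{T1} and \ref{T2} show that, for the same boundary data, this conclusion is false for the isentropic law.

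\subsection{What is not proved}

Our examples use a non--potential force, and a closed vortex that separates the outflow from the outer wall. They say nothing about potential forces, about domains with connected boundary, or about the hypothesis of \cite{BFN}, under which the gas leaves through the outer component. They also leave \eqref{i4} open for $\gamma\geq3$.

The force in Theorem \ref{T1}(i) is only asymptotically independent of time. Theorem \ref{T2} rules out an absorbing set for a time independent force, but it does not produce a single unbounded trajectory. It is proved in the plane, and so it also holds in $\Omega\times(R/Z)$. We do not have its analogue in a bounded subdomain of $R^3$.

Finally, Theorem \ref{T3}(i) does not exclude stationary solutions that break the symmetry of the data. It does show that, for $\gamma\leq3$, no construction of stationary solutions that preserves rotational symmetry can succeed for all data.

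\end{document}
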